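\documentclass[aps,pra,onecolumn,amsmath,amssymb]{revtex4-1}
\newcommand{\bs}{\boldsymbol}
\begin{document}

\title{Angular line shape and size dependence of two-photon emission from a two-dimensional exciton superfluid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Photon pairs with opposite in-plane momenta are a proposed signature of exciton condensation. The existing hydrodynamic theory of this signal keeps only the squared anomalous Green's function. It predicts a decay as $L^{-4\alpha}$ with the sample size $L$, where $\alpha$ is the exponent of algebraic order. We evaluate the complete four-point function of the same model. For weakly damped excitations we derive the coincidence rate to all orders in $\alpha<1/4$, as an explicit function of $L$, the mean free path $\ell$ and the detector resolution. The connected part, previously treated as a smooth background, is singular in the total momentum $K$ of the pair. It forms a peak $K^{-2+4\alpha}$ at $K\ell\ll1$ and $K^{-2+2\alpha}$ at $K\ell\gg1$. At fixed resolution the signal therefore stays finite as $L\to\infty$, although the condensate disappears. The law $L^{-4\alpha}$ is recovered, with a corrected amplitude, for single-mode detection at $\ell\ll L$. It changes to $L^{-2\alpha}$ at $\ell\gtrsim L$.
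\end{abstract}

\maketitle

\section{Introduction}

The quantum state of an exciton gas is usually inferred from its luminescence. When two condensed excitons recombine coherently, momentum conservation sends the photons in opposite in-plane directions \cite{LO1,LO2,LKO}. A Hanbury Brown and Twiss (HBT) measurement can single out such pairs, and their statistics is known within the Bogoliubov theory (BT) \cite{Ye}.

In two dimensions, thermal phase fluctuations remove the condensate as the sample grows \cite{Hohenberg,MW}. Ivanovskikh, Kurbakov, Asriyan and Lozovik \cite{IKAL} included this effect by means of quantum hydrodynamics \cite{KK,VKL}. Their key formula, Eq.~(24) of Ref.~\cite{IKAL}, gives a signal that falls as $L^{-4\alpha}$ and a two-photon decay time that diverges with $L$. The connected four-point function is assigned there to a smooth background. The anomalous function is expanded to first order in $\alpha$ after a logarithm is extracted with numerically fitted constants, and the sample is assumed larger than the mean free path.

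Work on cold atoms suggests that the connected part matters. In one dimension the opposite-momentum peak of BT broadens into a power law at zero temperature \cite{MVA}, and into a regular function at finite temperature \cite{BAKG}. In two dimensions, the four-point function determines density correlations after expansion \cite{SM}, and phase correlations are algebraic in time as well as in space \cite{PS}. The idea of a broadened peak is thus not new. However, Refs.~\cite{MVA,BAKG,SM} concern snapshots. Photon counting integrates over the delay between two emissions, during which an excitation may cross a large part of the sample.

Here we solve this time-dependent problem in the model of Ref.~\cite{IKAL}, without factorizing the four-point function or expanding in $\alpha$. Section~\ref{sec:setup} defines the signal and Section~\ref{sec:model} the model. Section~\ref{sec:result} gives the general formula. Section~\ref{sec:disc} extracts the line shape and the size dependence, and Section~\ref{sec:concl} concludes. The derivation, with estimates of all discarded terms, is in the Appendices. We set $\hbar=k_B=1$.

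\section{Experimental setup}\label{sec:setup}

Broadband detectors in the far field of an $L\times L$ sample count photons during a long time $t_0$. A photon of momentum $p_0$ emitted in the direction $(\theta,\phi)$ has in-plane momentum $\bs q$, with $q=p_0\sin\theta$. Let $\mathcal N_{\bs q}$ be the number of such photons. A pair is accepted with a weight $h(\bs K)$ that depends on its total in-plane momentum $\bs K=\bs q+\bs q'$. After removal of accidental coincidences, the signal per unit area and per unit solid angle of the first photon is
\begin{equation}\label{Pdef}
P(\theta,\phi)=\frac{d}{d\Omega}\,\frac{1}{L^2t_0}\sum_{\bs q,\bs q'}h(\bs q+\bs q')
\Big[\langle{:}\mathcal N_{\bs q}\mathcal N_{\bs q'}{:}\rangle-\langle\mathcal N_{\bs q}\rangle\langle\mathcal N_{\bs q'}\rangle\Big].
\end{equation}
The two-photon decay time is $\tau_2=n/P$, where $n$ is the exciton density.

The choice $h=\delta_{\bs K,0}$ is the ``angled'' signal of Ref.~\cite{IKAL}. It requires resolving single modes, which are spaced by $2\pi/L$. A detector of resolution $\Delta\ll p_0$ is described by $h=e^{-K^2/2\Delta^2}$. The subtraction of a measurement with a displaced detector, proposed in Ref.~\cite{IKAL}, is described by $h(\bs K)-h(\bs K-\bs K_0)$. We treat all these cases together through
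\begin{equation}
H(\bs R)=\frac1{L^2}\sum_{\bs K}h(\bs K)e^{i\bs K\bs R}.
\end{equation}

\section{The microscopic model}\label{sec:model}

We consider excitons of mass $m$ at temperature $T$, with periodic boundary conditions and a dressed interaction $U(k)$. The spectrum, the Bogoliubov coefficients and the thermal occupations are
\begin{equation}
\varepsilon_k=\sqrt{T_k[T_k+2nU(k)]},\qquad
u_k,v_k=\frac{\varepsilon_k\pm T_k}{2\sqrt{\varepsilon_kT_k}},\qquad
n_k=\frac1{e^{\varepsilon_k/T}-1},
\end{equation}
where $T_k=k^2/2m$. We denote the sound velocity by $c_s$ and the group velocity by $\bs w_{\bs k}=\partial\varepsilon_k/\partial\bs k$. The exponent of algebraic order is $\alpha=mT/2\pi n$. An excitation has lifetime $\tau_k$, with $\tau_c=\tau_{k=0}$. For the detected momentum we call $\ell=c_s\tau_q$ the mean free path.

In hydrodynamics the exciton field is, up to a global phase, the exponential of a Gaussian field \cite{KK,MC,VKL}:
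\begin{equation}\label{field}
\hat Q(\bs r,t)=\sqrt{n_0}\,\frac{e^{\hat b(\bs r,t)}}{\langle e^{\hat b}\rangle},\qquad
\hat b=\frac1{\sqrt{nL^2}}\sum_{\bs k\ne0}\big(u_k\hat a_{\bs k}-v_k\hat a^\dagger_{-\bs k}\big)e^{i\bs k\bs r}.
\end{equation}
The $\hat a_{\bs k}$ are independent damped thermal oscillators. For $t\ge0$ define $D(\bs r,t)=\langle\hat b^\dagger(\bs r,t)\hat b(0,0)\rangle$ and $M(\bs r,t)=\langle\hat b(\bs r,t)\hat b(0,0)\rangle$. With the convention $f(\bs r)=L^{-2}\sum_{\bs k}f_{\bs k}e^{i\bs k\bs r}$, their coefficients at $\bs k\neq0$ are
\begin{equation}\label{DM}
\begin{aligned}
D_k&=\frac1n\big[u_k^2n_ke^{i\varepsilon_kt}+v_k^2(n_k+1)e^{-i\varepsilon_kt}\big]e^{-t/2\tau_k},\\
M_k&=-\frac{u_kv_k}{n}\big[n_ke^{i\varepsilon_kt}+(n_k+1)e^{-i\varepsilon_kt}\big]e^{-t/2\tau_k}.
\end{aligned}
\end{equation}
The one-body density matrix is $g(\bs r)=n_0e^{D(\bs r,0)}$, and $g(0)=n$ fixes the condensate density $n_0$.

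The anomalous average equals $n_0e^{M}$, which is Eq.~(17) of Ref.~\cite{IKAL}. Our $n_0$ agrees with their Eq.~(18) apart from the term $\sum_{\bs k}n_k$ that they neglect. The pure-phase representation of their Appendix~C corresponds to $D=-M$, and our derivation applies to it unchanged.

We make three assumptions.
\begin{enumerate}
\item[(i)] $0<\alpha<1/4$, which is the superfluid range.
\item[(ii)] $U$ is a smooth function of $|\bs k|$, $U(0)>0$, and $d\varepsilon_k/dk>0$. A term linear in $|\bs k|$, as for dipoles, is allowed. The coefficients \eqref{DM} are cut off smoothly at a microscopic momentum above the detector range.
\item[(iii)] Damping is weak and the acceptance is narrow. Precisely, $\tau_k=\Lambda\bar\tau(k)$ and $h(\bs K)=\bar h(\Lambda\bs K)$, where $\Lambda\le L$ is a large length. Here $\bar\tau$ is a fixed smooth positive function of $|\bs k|$, and $\bar h$ is a fixed Schwartz function.
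\end{enumerate}
Condition (iii) makes $\ell$, $1/\Delta$ and $L$ large on the microscopic scale, while $\ell\Delta$ and $\ell/L$ remain free parameters. Single-mode detection is obtained for $\Lambda=L$ with a narrow $\bar h$.

\section{Two-photon emission intensity}\label{sec:result}

Photodetection theory (Appendix~\ref{app:A}) gives
\begin{equation}\label{PPi}
P(\theta,\phi)=\Big(\frac{p_0}{2\pi\tau_r}\Big)^2\frac{\Pi(\bs q)}{\cos\theta},\qquad
\Pi(\bs q)=\sum_{\bs K}h(\bs K)\int_{-\infty}^{\infty}dt\,C(\bs q,\bs K-\bs q;t).
\end{equation}
Here $\tau_r$ is the radiative lifetime and, for $t>0$,
\begin{equation}
C(\bs q,\bs q';t)=C(\bs q',\bs q;-t)=\langle\hat Q^\dagger_{\bs q'}(0)\hat Q^\dagger_{\bs q}(t)\hat Q_{\bs q}(t)\hat Q_{\bs q'}(0)\rangle-\langle\hat Q^\dagger_{\bs q}\hat Q_{\bs q}\rangle\langle\hat Q^\dagger_{\bs q'}\hat Q_{\bs q'}\rangle .
\end{equation}
In BT only $\bs K=0$ contributes to the pair peak. For weak damping its weight is
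\begin{equation}\label{PiB}
\Pi_B(q)=\tau_q\Big(\frac{nU(q)}{\varepsilon_q}\Big)^2\Big(\frac12+n_q+n_q^2\Big).
\end{equation}
We write $P_B$ for the corresponding intensity.

Long-wavelength fluctuations enter through
\begin{equation}\label{Gdef}
G(\bs r,t)=\frac{2\pi}{L^2}\sum_{\bs k\ne0}\frac{e^{i\bs k\bs r}\cos(c_skt)}{k^2},\qquad \alpha_t=\alpha e^{-t/2\tau_c}.
\end{equation}
Our main result is
\begin{equation}\label{main}
\frac{P(\theta,\phi)}{P_B(\theta,\phi)}\simeq\mathcal R(\bs q)\equiv\Big(\frac{n_0}{n}\Big)^2\int d^2R\,H(\bs R)\,\mathcal W_{\bs q}(\bs R),
\end{equation}
where
\begin{equation}\label{Wdef}
\mathcal W_{\bs q}(\bs R)=\int_0^\infty\frac{dt}{\tau_q}e^{-t/\tau_q}
\exp\Big\{2\alpha G(\bs R,0)+\alpha_t\big[G(\bs w_{\bs q}t+\bs R,t)+G(\bs w_{\bs q}t-\bs R,t)-2G(\bs w_{\bs q}t,t)\big]\Big\}.
\end{equation}
The sign $\simeq$ has the following precise meaning. Let $\chi(\bs q)$ be a fixed smooth weight that selects a range of directions of the first photon, away from $\bs q=0$ and below the cutoff. Under (i)--(iii),
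\begin{equation}\label{precise}
\frac1{L^2}\sum_{\bs q}\chi(\bs q)\big[\Pi(\bs q)-\Pi_B(q)\mathcal R(\bs q)\big]=o(\Lambda^{1-2\alpha})
\quad\text{as }\Lambda\to\infty,\ \text{uniformly in }L\ge\Lambda .
\end{equation}
For nonnegative $\chi$ and $H$, with $\chi U\not\equiv0$ and $h(0)>0$, the subtracted term is of exact order $\Lambda^{1-2\alpha}$. The relative error then tends to zero. Equation~\eqref{precise} is proved in Appendices~\ref{app:A}--\ref{app:C}.

The formula has a simple interpretation. Between the two emissions, one excitation travels the distance $\bs w_{\bs q}t$, and long phonons attach a random phase to each end of this segment. The coincidence rate is the interference of two such segments displaced by $\bs R$.

The function $G$ is known in closed form (Appendix~\ref{app:D}). With $z=(x+iy)/L$, the Jacobi function $\vartheta_1$ and the Dedekind function $\eta$,
\begin{align}
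G(\bs r,0)&=-\ln\Big|\frac{\vartheta_1(\pi z|i)}{\eta(i)}\Big|+\pi(\mathrm{Im}\,z)^2,\label{G0}\\
G(\bs r,t)&=G(\bs r,0)+\frac{\pi c_s^2t^2}{L^2}-\sum_{\bs j\in\mathbb Z^2:\ |\bs r+L\bs j|<c_st}\mathrm{arccosh}\frac{c_st}{|\bs r+L\bs j|}.\label{Gt}
\end{align}
For $r,c_st\ll L$ this reduces to
\begin{equation}\label{Gshort}
G(\bs r,t)\simeq\ln\frac{L_*}{\beta(\bs r,t)},\qquad
\beta=\begin{cases}r,&r\ge c_st,\\ c_st+\sqrt{c_s^2t^2-r^2},&r\le c_st,\end{cases}
\qquad L_*=\frac{2\sqrt\pi}{\Gamma(1/4)^2}L\approx0.270L .
\end{equation}
We write $b_q=\beta(\bs w_{\bs q}t,t)/t$, so that $b_q=w_q$ for a supersonic excitation. We also write $n_0/n=(\xi/L_*)^\alpha$. The microscopic length $\xi$ so defined has a finite limit as $L\to\infty$.

Equation~(24) of Ref.~\cite{IKAL} follows from Eq.~\eqref{Wdef} after two alterations. The first is to delete the three terms that depend on $\bs R$, which amounts to dropping the connected part. The second is to replace $G(\bs w_{\bs q}t,t)$ by $G(0,t)\simeq\ln(L_*/2c_st)$, which ignores the motion of the excitation. This comparison also gives the product of their two fitted constants exactly: $C_0C_1=2\pi^{3/2}/\Gamma(1/4)^2\approx0.847$, against the fitted $0.89\pm0.03$.

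\section{Discussion}\label{sec:disc}

The limiting forms below are limits of the function $\mathcal R$, justified in Appendix~\ref{app:D}. In the regimes of short mean free path we also let $\tau_c\to\infty$, so that $\alpha_t=\alpha$.

\subsection{Single-mode detection}

Let $h$ select one lattice vector $\bs K$. For $\ell\ll L$,
\begin{equation}\label{single}
\mathcal R\simeq\Gamma(1+2\alpha)\Big(\frac{\xi b_q\tau_q}{L_*^2}\Big)^{2\alpha}S_{\bs K},\qquad
S_{\bs K}=\int\frac{d^2R}{L^2}\,e^{i\bs K\bs R+4\alpha G(\bs R,0)} .
\end{equation}
At $\bs K=0$ this confirms the exponent $L^{-4\alpha}$ of Ref.~\cite{IKAL}. The amplitude differs from theirs, taken with the exact $C_0C_1$, by the factor $(b_q/2c_s)^{2\alpha}S_0$.

The neighboring modes are not a smooth background. All Fourier coefficients of $G(\bs R,0)$ are nonnegative, so expanding the exponential gives $S_0>1$ and $S_{\bs K}\ge8\pi\alpha/(KL)^2$ for $\bs K\neq0$. For $KL\gg1$, the singularity at $\bs R=0$ gives
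\begin{equation}\label{tail}
S_{\bs K}\simeq\frac{4\pi\,\Gamma(1-2\alpha)}{\Gamma(2\alpha)}\,\frac{(KL_*/2)^{4\alpha}}{(KL)^2}.
\end{equation}
The sum over $\bs K$ diverges. In a large sample the mode $\bs K=0$ therefore carries a vanishing share of the peak.

For $\ell\gtrsim L$ the exponent itself changes. Assume $d^2\varepsilon_q/dq^2\ne0$ in the detector range. Then the signal at $\bs K=0$, averaged with $\chi\ge0$, obeys
\begin{equation}\label{ballistic}
c_1\Big(\frac\xi L\Big)^{2\alpha}\le\overline{\mathcal R}\le c_2\Big(\frac\xi L\Big)^{2\alpha},
\end{equation}
with positive constants independent of $\ell/L$. Equation~\eqref{Wdef} describes the whole crossover between Eqs.~\eqref{single} and \eqref{ballistic}.

\subsection{Finite resolution and the infinite sample}

For the Gaussian acceptance, $H$ is positive. The estimate \eqref{precise} is uniform in $L$. Hence, for a fixed and sufficiently large $\Lambda$, the signal stays between two positive constants as $L\to\infty$. The two-photon decay time does not diverge, although $n_0\to0$. Subtracting a displaced measurement does not remove the signal, because it only inserts the nonnegative factor $1-\cos\bs K_0\bs R$ into the Gaussian kernel.

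As $L\to\infty$, the size cancels from Eq.~\eqref{main}:
\begin{equation}\label{Winf}
\Big(\frac{n_0}n\Big)^2\mathcal W_{\bs q}(\bs R)\to\Big(\frac\xi R\Big)^{2\alpha}\int_0^\infty\frac{dt}{\tau_q}e^{-t/\tau_q}
\left[\frac{b_q^2t^2}{\beta(\bs w_{\bs q}t+\bs R,t)\,\beta(\bs w_{\bs q}t-\bs R,t)}\right]^{\alpha_t}.
\end{equation}
This function behaves as $(\xi/R)^{2\alpha}$ for $R\ll\ell$, and as $\Gamma(1+2\alpha)(\xi b_q\tau_q/R^2)^{2\alpha}$ for $R\gg\ell$. In the first case the phases at the two ends of a segment fluctuate independently. In the second they fluctuate together, which doubles the exponent.

The Fourier transform of Eq.~\eqref{Winf} is the line shape. Averaged over a smooth acceptance, it scales as $K^{-2+4\alpha}$ for $K\ell\ll1$ and as $K^{-2+2\alpha}$ for $K\ell\gg1$. For the Gaussian acceptance,
\begin{equation}\label{aperture}
\mathcal R\simeq\begin{cases}
\dfrac{2\pi\alpha}{\sin2\pi\alpha}\Big(\dfrac{\xi b_q\tau_q\Delta^2}{2}\Big)^{2\alpha},&\ell\Delta\ll1,\\[3mm]
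\Gamma(1-\alpha)\Big(\dfrac{\xi^2\Delta^2}{2}\Big)^{\alpha},&\ell\Delta\gg1 .
\end{cases}
\end{equation}
The first line exceeds the prediction of Ref.~\cite{IKAL} by the factor $\Gamma(1-2\alpha)(b_q/2c_s)^{2\alpha}(L_*\Delta/\sqrt2)^{4\alpha}$, which grows without bound with $L$. For their value $\alpha=0.19$, with $b_q=c_s$ and $L\Delta=100$, the factor is about ten.

A pair peak at finite resolution is thus not by itself evidence of a condensate. The informative quantity is its dependence on $\Delta$. The slope $d\ln P/d\ln\Delta$ is zero in BT, whereas here it crosses over from $4\alpha$ to $2\alpha$ at $\Delta\sim1/\ell$. One sample then suffices to measure $\alpha$ and to estimate $\ell$.

\subsection{Range of validity}

Equation~\eqref{precise} is a statement about the Gaussian model \eqref{field}. As in Ref.~\cite{IKAL}, vortices are excluded and interactions between excitations enter only through $\tau_k$. In particular, the Doppler shift of the detected excitation by the thermal flow is absent. It could modify the power of $\tau_q$ in Eq.~\eqref{single} and the exponent $2\alpha$, and we have not analyzed it. The result is asymptotic in $\Lambda$, and we have not evaluated the corrections for a particular material.

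\section{Conclusion}\label{sec:concl}

We have derived the time-integrated HBT signal of a two-dimensional exciton superfluid from the full hydrodynamic four-point function. Equations~\eqref{main} and \eqref{Wdef} hold to all orders in $\alpha$ and contain no fitted constants. They include the known $L^{-4\alpha}$ law as one limit, correct its amplitude, and extend it to mean free paths longer than the sample. They also show that phase fluctuations spread the pair emission over a power-law peak, so that a detector of fixed resolution still sees it in an infinite sample.

\appendix

\section{Emission intensity}\label{app:A}

We start from the photon-pair probability to lowest order in the light--matter coupling, Eq.~(A10) of Ref.~\cite{IKAL}. The sum over the normal momentum of each photon makes its two emission times equal and gives a rate $1/(\tau_r\cos\theta)$. This is Glauber's counting formula \cite{Glauber}. Using $L^{-2}\sum_{\bs q}\to p_0^2\cos\theta\,d\Omega/(2\pi)^2$, we obtain Eq.~\eqref{PPi}.

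For Gaussian operators, $\langle\prod_ie^{\hat A_i}\rangle=\prod_i\langle e^{\hat A_i}\rangle\exp\sum_{i<j}\langle\hat A_i\hat A_j\rangle$. With $\bs r_{ij}=\bs r_i-\bs r_j$ and $t>0$, this gives exactly
\begin{multline}\label{four}
\langle\hat Q^\dagger(\bs r_2,0)\hat Q^\dagger(\bs r_1,t)\hat Q(\bs r_3,t)\hat Q(\bs r_4,0)\rangle\\
=g(\bs r_{13})g(\bs r_{24})\exp\big[M^*(\bs r_{12},t)+M(\bs r_{34},t)+D(\bs r_{14},t)+D^*(\bs r_{32},t)\big].
\end{multline}
Put $\bs R=\bs r_{24}$, $\bs s=\bs r_{13}-\bs r_{24}$ and $\bs\rho=\bs r_{34}$. The exponent becomes $Z=X(\bs\rho+\bs s)+Y(\bs\rho)$, where
\begin{equation}
X(\bs\rho)=M^*(\bs\rho,t)+D(\bs\rho+\bs R,t),\qquad Y(\bs\rho)=M(\bs\rho,t)+D^*(\bs\rho-\bs R,t)=X^*(-\bs\rho).
\end{equation}
The Fourier phase is $\bs q\bs s+\bs K\bs R$. Let $\check\chi(\bs s)=L^{-2}\sum_{\bs q}\chi(\bs q)e^{i\bs q\bs s}$. Positive delays contribute to $L^{-2}\sum_{\bs q}\chi\Pi$ the amount
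\begin{equation}\label{Sigma}
\Sigma=\int_0^\infty\! dt\int\! d^2R\,H(\bs R)\,g(\bs R)\int\! d^2s\,\check\chi(\bs s)\,g(\bs R+\bs s)\,I(\bs s),\qquad I(\bs s)=\int\! d^2\rho\,\big(e^{Z}-1\big).
\end{equation}
Negative delays give the same expression with $D$ and $D^*$ interchanged. This affects none of the estimates below, nor the limit. It therefore suffices to evaluate $\Sigma$ and double it.

\section{Estimates of the correlators}\label{app:B}

Microscopic lengths and velocities are treated as constants, and $R=|\bs R|$ denotes the distance on the torus. The sign $\lesssim$ hides constants independent of $\Lambda,L,\bs R,\bs s,t$. The symbol $\partial^j$ is any spatial derivative of order $j$, and $N$ is an arbitrarily large power. We abbreviate
\begin{equation}
E=e^{-\nu t/\Lambda},\qquad V=(1+R/t)^{4\alpha},\qquad \mathcal L=\ln(2+R),\qquad\sigma=1+R+s .
\end{equation}
The constant $\nu>0$ may decrease from line to line, so $E$ absorbs powers of $t/\Lambda$ and $t/L$.

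\subsection*{Fourier coefficients}

Each of $D_k$ and $-M_k$ is a sum of two terms $k^{-2}a_\pm(k)e^{\pm i\varepsilon_kt-t/2\tau_k}$, with $a_\pm$ smooth in $|\bs k|$ and $a_\pm(0)=\pi\alpha$. Hence $|D_k|\le2\pi\alpha/k^2+O(1/k)$ and
\begin{equation}\label{IR}
|D_k-\alpha_tG_k|+|M_k+\alpha_tG_k|\lesssim(k^{-1}+t)E .
\end{equation}
From $u_k^2-v_k^2=1$ and $(u_k-v_k)^2=T_k/\varepsilon_k$ we also find
\begin{equation}\label{neutral}
|\mathrm{Im}D_k|+|\mathrm{Im}M_k|\lesssim E/k,\qquad|\mathrm{Re}(D_k+M_k)|\lesssim E .
\end{equation}
The coefficients of $X$ are $X_{\bs k}=(M_k^*+D_k)+D_k(e^{i\bs k\bs R}-1)$. Therefore $|X_{\bs k}|\lesssim E[k^{-1}+k^{-2}\min(1,kR)]$. The coefficients of $Z$ are
\begin{multline}
Z_{\bs k}=\mathrm{Re}(D_k+M_k)(e^{i\bs k\bs s}+1)+\mathrm{Re}D_k\,(e^{i\bs k\bs R}-1)(e^{i\bs k\bs s}-e^{-i\bs k\bs R})\\
+i\,\mathrm{Im}M_k\,(1-e^{i\bs k\bs s})+i\,\mathrm{Im}D_k\,(e^{i\bs k(\bs R+\bs s)}-e^{-i\bs k\bs R}).
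\end{multline}
Therefore $|Z_{\bs k}|\lesssim E\min(\sigma^2,k^{-2})$. Parseval's identity now gives, for norms in $\bs\rho$,
\begin{equation}\label{L2}
\|Z\|_2\lesssim\sigma E,\qquad\|\partial X\|_2\lesssim\mathcal L^{1/2}E,\qquad\|\partial^2X\|_2\lesssim E .
\end{equation}

\subsection*{Momentum shells}

Split the sums smoothly into shells $\kappa/2<k<2\kappa$, with $\kappa$ a power of two. Nonempty shells have $\kappa L>\pi$. Let $F^\kappa$ be one shell of $D$, $M$ or $\alpha_tG$. Then
\begin{equation}\label{shell}
|\partial^jF^\kappa(\bs r,0)|\lesssim\kappa^j(1+\kappa r)^{-N},\qquad
|\partial^jF^\kappa(\bs r,t)|\lesssim\kappa^j(1+\kappa t)^{-1/2}E .
\end{equation}
To prove this, use Poisson summation to write $F^\kappa$ as a sum of integrals over the $\bs k$ plane, one for each image $\bs r'\in\bs r+L\mathbb Z^2$. Each integral is $O(1)$, and each derivative supplies a factor $\kappa$. The first bound follows by repeated integration by parts. The second is immediate for $\kappa t\le1$.

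For $\kappa t>1$, let $0<w_-\le d\varepsilon_k/dk\le w_+$. There are three cases.
\begin{itemize}
\item If $r'\le w_-t/2$, the radial derivative of the phase $\bs k\bs r'\pm\varepsilon_kt$ is at least $w_-t/2$ in modulus. One integration by parts gives $O[(\kappa t)^{-1}]$.
\item If $w_-t/2<r'<2w_+t$, the angular integral gives Bessel functions, which are $O[(\kappa r')^{-1/2}]$.
\item If $r'\ge2w_+t$, repeated integration by parts along $\bs r'$ gives $O[(\kappa r')^{-N}]$.
\end{itemize}
Summing over images costs a factor $(1+t/L)^2$. Derivatives of the damping factor cost powers of $t/\Lambda$. Both are absorbed in $E$, which proves Eq.~\eqref{shell}.

Summing the shells gives
\begin{equation}\label{sup}
\|\partial X\|_\infty\lesssim(1+t)^{-1/2}E,\qquad\|X\|_\infty\le2\alpha\ln(1+R/t)+O(1).
\end{equation}
In the second bound, the shells with $\kappa>1/t$ contribute $O(1)$ by Eq.~\eqref{shell}. In the other shells we add moduli, using $|X_{\bs k}|\le2\pi\alpha k^{-2}\min(2,kR)+O(1/k)$. Thus $e^{\|X\|_\infty+\|Y\|_\infty}\lesssim V$. This remains true if the shells above any given one are omitted, or if $D$ and $-M$ are replaced by $\alpha_tG$.

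At $t=0$, splitting the shells at $\kappa\sim1/R$ gives $D(0,0)-D(\bs R,0)=\alpha\ln(1+R)+O(1)$ and $|\partial^jD(\bs R,0)|\lesssim(1+R)^{-j}$ for $j\ge1$. Splitting instead at $\kappa\sim R^{-1/2}$ and using Eq.~\eqref{IR} compares $D$ with $\alpha G$. Hence
\begin{equation}\label{gb}
g(\bs R)\gtrsim(1+R)^{-\alpha},\qquad|\partial^jg(\bs R)|\lesssim(1+R)^{-\alpha-j},\qquad
g(\bs R)=n_0e^{\alpha G(\bs R,0)}\big[1+O(R^{-1/2})\big],
\end{equation}
where the last relation is for $R\ge1$. Finally, Poisson summation gives
\begin{equation}\label{Hb}
|H|+\Lambda|\partial H|\lesssim\Lambda^{-2}(1+R/\Lambda)^{-N}.
\end{equation}
Since $4\alpha<1$, these bounds imply $\int dt\int d^2R\,|H|g^2VE\lesssim\Lambda^{1-2\alpha}$.

\section{Derivation of the main formula}\label{app:C}

\subsection*{Step 1: reduction to a bilinear form}

The weight $\chi$ vanishes near $\bs q=0$, so it selects the rapidly varying part of $e^X$. We show that this part is $e^X$ times the rapidly varying part of $X$. The device is an elementary form of paralinearization \cite{Bony}.

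Put $\psi=\chi/q^4$. Then $\check\chi=\nabla^4\check\psi$ and $|\check\psi(\bs s)|\lesssim(1+s)^{-N}$. In Eq.~\eqref{Sigma}, move $\nabla^4$ onto $g(\bs R+\bs s)I(\bs s)$.

Let $A=e^X$ and $B=e^Y$. The functions $Z$ and $\partial X$ have zero mean, so
\begin{equation}
I=\int\! d^2\rho\,(e^Z-1-Z),\qquad
\partial I=\int\! d^2\rho\,(e^Z-1)\,\partial X(\bs\rho+\bs s),\qquad
\partial^2I=-\int\! d^2\rho\,\partial A(\bs\rho+\bs s)\,\partial B(\bs\rho).
\end{equation}
The third derivative is obtained by differentiating $A$ once more. By the Cauchy--Schwarz inequality and Eqs.~\eqref{L2} and \eqref{sup},
\begin{equation}
|\partial^jI|\lesssim V\mathcal LE\,\sigma^{\max(2-j,0)},\qquad0\le j\le3 .
\end{equation}
The factor $\check\psi$ absorbs all powers of $s$. By Eq.~\eqref{gb}, the terms in which at least one derivative acts on $g$ contribute $O[g(\bs R)V\mathcal LE/(1+R)]$ to the $\bs s$ integral.

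The remaining term contains
\begin{equation}
\nabla^4I=\int d^2\rho\,\nabla^2A(\bs\rho+\bs s)\,\nabla^2B(\bs\rho),\qquad\nabla^2A=A\big[\nabla^2X+(\nabla X)^2\big].
\end{equation}
We drop $(\nabla X)^2$ and $(\nabla Y)^2$, whose $L^2$ norms are at most $\|\nabla X\|_\infty\|\nabla X\|_2\lesssim(1+t)^{-1/2}\mathcal L^{1/2}E$. We replace $A(\bs\rho+\bs s)$ by $A(\bs\rho)$, with an error at most $s\|A\|_\infty\|\nabla X\|_\infty$. We also replace $g(\bs R+\bs s)$ by $g(\bs R)$.

The total error in $\Sigma$ is bounded by a constant times
\begin{equation}
\int dt\int d^2R\,|H|g^2V\mathcal LE\big[(1+R)^{-1}+(1+t)^{-1/2}\big]
\lesssim\Lambda^{-2\alpha}\big(\Lambda^{1/2}+\Lambda^{4\alpha}\big)\ln^2\Lambda .
\end{equation}
This is $o(\Lambda^{1-2\alpha})$ because $4\alpha<1$. Thus
\begin{equation}\label{step1}
\Sigma=\int dt\int d^2R\,Hg^2\int d^2\rho\,e^{X+Y}\mathcal B+o(\Lambda^{1-2\alpha}),\qquad
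\mathcal B(\bs\rho)=\nabla^2Y(\bs\rho)\int d^2s\,\check\psi(\bs s)\,\nabla^2X(\bs\rho+\bs s).
\end{equation}
By Eq.~\eqref{L2}, $\int d^2\rho\,|\mathcal B|\lesssim E$.

\subsection*{Step 2: propagation of the detected excitation}

Fix a large number $J$. Let $X_J$ and $Y_J$ contain only the shells with $\kappa\le J/\Lambda$, and put $f=e^{X_J+Y_J}$. Equations~\eqref{shell} and \eqref{sup} give
\begin{equation}\label{Jerr}
|e^{X+Y}-f|\lesssim V\min\big[1,(Jt/\Lambda)^{-1/2}\big].
\end{equation}
Replacing $e^{X+Y}$ by $f$ in Eq.~\eqref{step1} therefore costs at most $\delta_J\Lambda^{1-2\alpha}$, where
\begin{equation}
\delta_J\lesssim\int_0^\infty dx\,(1+1/x)^{4\alpha}e^{-\nu x}\min\big[1,(Jx)^{-1/2}\big]\to0\qquad(J\to\infty).
\end{equation}

Expand $f=\sum_{\bs p}f_{\bs p}e^{i\bs p\bs\rho}$. The sum of the moduli of Fourier coefficients is a submultiplicative norm. For $X_J$ this norm is at most $2\alpha\ln(1+JR/\Lambda)+O(1)$. A derivative of $X_J$ in $\bs\rho$, $\bs R$ or $t$ multiplies each term by $O(J/\Lambda)$ or less, or replaces it by a coefficient $O(1/k)$, whose sum is $O(J/\Lambda)$. Likewise, the norm of $\partial^2X_J$ is $O(J^2/\Lambda^2)$. Consequently
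\begin{equation}\label{Wiener}
\sum_{\bs p}\Big[(1+\Lambda p)^2|f_{\bs p}|+\Lambda|\partial_{\bs R}f_{\bs p}|+\Lambda|\partial_tf_{\bs p}|\Big]\le C_J(1+R/\Lambda)^2 ,
\end{equation}
with $C_J$ independent of $\Lambda$ and $L$.

The $\bs\rho$ integral is now exactly
\begin{equation}\label{bil}
\int d^2\rho\,f\mathcal B=\sum_{\bs p}f_{\bs p}\,\frac1{L^2}\sum_{\bs k}\chi(-\bs k)\frac{|\bs k+\bs p|^2}{k^2}
\big(M_k^*+D_ke^{i\bs k\bs R}\big)\big(M_{|\bs k+\bs p|}+D^*_{|\bs k+\bs p|}e^{i(\bs k+\bs p)\bs R}\big).
\end{equation}
The three terms containing $D$ oscillate as $e^{i\bs k\bs R}$ or $e^{2i\bs k\bs R}$, and $k$ is bounded below on the support of $\chi$. Integrate them once by parts in $\bs R$. By Eqs.~\eqref{gb}, \eqref{Hb} and \eqref{Wiener}, they contribute $O(\Lambda^{-2\alpha})$ to $\Sigma$ at fixed $J$.

In the remaining term, use
\begin{equation}
\frac{|\bs k+\bs p|^2}{k^2}M_{|\bs k+\bs p|}=-\frac{u_kv_k}{n}e^{-t/2\tau_k}\Big[n_ke^{i(\varepsilon_k+\bs w_{\bs k}\bs p)t}+(n_k+1)e^{-i(\varepsilon_k+\bs w_{\bs k}\bs p)t}\Big]+O\big[(p+p^2t)E\big].
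\end{equation}
This is a Taylor expansion for $p<k/2$. For larger $p$ it holds because all terms are $O(E)$. By Eq.~\eqref{Wiener}, the remainder again contributes $O(\Lambda^{-2\alpha})$.

The sum over $\bs p$ now yields $f(\pm\bs w_{\bs k}t)$. The products with $M_k^*$ that oscillate as $e^{\pm2i\varepsilon_kt}$ contribute $O(\Lambda^{-2\alpha})$, by one integration by parts in $t$. Up to the errors already listed, we are left with
\begin{equation}\label{step2}
\Sigma\simeq\frac1{L^2}\sum_{\bs k}\chi(-\bs k)\frac{u_k^2v_k^2}{n^2}\int_0^\infty\! dt\,e^{-t/\tau_k}\!\int\! d^2R\,Hg^2\Big[n_k^2f(\bs w_{\bs k}t)+(n_k+1)^2f(-\bs w_{\bs k}t)\Big].
\end{equation}

\subsection*{Step 3: the long-wavelength limit}

Let $G_J$ contain the shells of $G$ with $\kappa\le J/\Lambda$. Summing Eq.~\eqref{IR} over these shells gives
\begin{equation}
X_J+Y_J=\alpha_t\big[G_J(\bs\rho+\bs R,t)+G_J(\bs\rho-\bs R,t)-2G_J(\bs\rho,t)\big]+O(J^2/\Lambda).
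\end{equation}
The bracket is even in $\bs\rho$. The bound \eqref{Jerr} also holds for $G$, so replacing $G_J$ by $G$ costs another $\delta_J\Lambda^{1-2\alpha}$.

By Eq.~\eqref{gb}, $g^2$ can be replaced by $n_0^2e^{2\alpha G(\bs R,0)}$ for $R>\Lambda^{1/2}$. Both functions are $O(R^{-2\alpha})$, so the region $R<\Lambda^{1/2}$ contributes $o(\Lambda^{1-2\alpha})$ with either.

Add the negative delays and use $u_kv_k=nU(k)/2\varepsilon_k$, which gives $2\tau_ku_k^2v_k^2[n_k^2+(n_k+1)^2]=\Pi_B(k)$. Taking $\Lambda\to\infty$ and then $J\to\infty$ proves Eq.~\eqref{precise}. No constant in the argument depends on $L$.

The exponential of the term with $\alpha_t$ in Eq.~\eqref{Wdef} lies between constant multiples of $1/V$ and $V$. Together with Eq.~\eqref{gb}, this shows that $\mathcal R$ is of exact order $\Lambda^{-2\alpha}$ when $H\ge0$ and $h(0)>0$.

\section{Closed forms and limiting cases}\label{app:D}

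\subsection*{The function $G$}

Equation~\eqref{G0} is Kronecker's second limit formula \cite{Siegel} for the zero-mean solution of $-\nabla^2G=2\pi[\delta(\bs r)-L^{-2}]$. The values $\vartheta_1'(0|i)=2\eta(i)^3$ and $\eta(i)=\Gamma(1/4)/2\pi^{3/4}$ give $L_*$.

The inverse Fourier transform of $\sin(c_skt)/k$ in the plane is $(2\pi)^{-1}(c_s^2t^2-r^2)^{-1/2}$ for $r<c_st$, and zero otherwise. Poisson summation, with the term $\bs k=0$ removed, gives
\begin{equation}
\partial_tG=\frac{2\pi c_s^2t}{L^2}-\sum_{|\bs r+L\bs j|<c_st}\frac{c_s}{\sqrt{c_s^2t^2-|\bs r+L\bs j|^2}} .
\end{equation}
Integrating over $t$ yields Eqs.~\eqref{Gt} and \eqref{Gshort}.

The length $\xi$ converges because $D_k(t{=}0)-2\pi\alpha e^{-k^2}/k^2$ is integrable, while the lattice sum of the subtracted term is $\alpha\ln L+\mathrm{const}+o(1)$.

\subsection*{Short mean free path}

For $c_st\le L/4$, Eq.~\eqref{Gt} gives $G=\ln(L/\beta)+O(1)$ on the whole torus. For later times, the proof of Eq.~\eqref{shell} bounds each shell of $G$ by a constant times $\min[1,(1+t/L)^2(\kappa t)^{-1/2}]$. Hence $|G|\lesssim\ln(2+t/L)$. The exponential in Eq.~\eqref{Wdef} thus grows at most as a power of $t/L$. The limit $\tau_c\to\infty$ exists, and these later times are negligible for $\ell\ll L$.

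At the earlier times, $\beta(\bs w_{\bs q}t\pm\bs R,t)\gtrsim R$. The exponential is then at most a constant times $(t/L)^{2\alpha}(L/R)^{4\alpha}$. After division by $(b_qt/L_*)^{2\alpha}$, it tends to $e^{4\alpha G(\bs R,0)}$ as $t/L\to0$. Dominated convergence gives Eq.~\eqref{single}.

The function $e^{4\alpha G(\bs R,0)}$ is smooth except at the origin, where it is $(L_*/R)^{4\alpha}$ times a smooth factor equal to one at $R=0$. Equation~\eqref{tail} and the exponents of the line shape follow from
\begin{equation}
\int d^2R\,e^{i\bs K\bs R}R^{-\gamma}=\pi2^{2-\gamma}\frac{\Gamma(1-\gamma/2)}{\Gamma(\gamma/2)}K^{\gamma-2}.
\end{equation}

\subsection*{Long mean free path}

If $d^2\varepsilon_q/dq^2\ne0$, the map $\bs q\mapsto\bs w_{\bs q}$ is locally invertible. For $t\ge L/c_s$, averaging over $\bs q$ therefore distributes $\bs y=\bs w_{\bs q}t$ over the torus with a density bounded by $\mathrm{const}/L^2$, uniformly in $t$.

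We have $|G_k(t)|\le G_k(0)$. Expanding in Fourier series shows that every even spatial moment of $G(\cdot,t)$ is at most that of $G(\cdot,0)$. Apply H\"older's inequality, with exponents $3,6,6,3$, to the four factors of the exponential in Eq.~\eqref{Wdef}. Its average over $\bs R$ and $\bs y$ is then at most a constant times
\begin{equation}
\int\frac{d^2R}{L^2}\cosh\big[6\alpha G(\bs R,0)\big],
\end{equation}
which is finite because $6\alpha<2$.

For the lower bound, Jensen's inequality in $\bs R$ leaves $e^{-2\alpha_tG(\bs y,t)}$, since $G$ has zero mean. A second application in $\bs y$ bounds the average below by a positive constant, because the mean of $|G(\cdot,t)|$ is bounded uniformly in $t$. Times $t<L/c_s$ give a bounded nonnegative contribution, by Eq.~\eqref{sup}. This proves Eq.~\eqref{ballistic}.

\subsection*{Infinite sample}

Equation~\eqref{Winf} follows from Eq.~\eqref{Gshort}, with $R^{-2\alpha}V$ as the dominating function. The bracket in Eq.~\eqref{Winf} is at most a constant times $\min(1,t^2/R^2)$. It tends to $1$ as $R/t\to0$ and behaves as $(b_qt/R)^2$ as $R/t\to\infty$. Dominated convergence gives the two stated limits.

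For the Gaussian acceptance, $H\to(\Delta^2/2\pi)e^{-\Delta^2R^2/2}$, so that $\int d^2R\,HR^{-\gamma}=\Gamma(1-\gamma/2)(\Delta^2/2)^{\gamma/2}$. Taking $\gamma=4\alpha$ and $\gamma=2\alpha$ gives Eq.~\eqref{aperture}.

\end{document}
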